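\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Square-root growth of extension complexity\\ under Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the extension complexity of a Cartesian product of polytopes is not bounded below by any constant multiple of the sum of the extension complexities of its factors. For every $k$ we construct a polygon $P$, and also a $0/1$-polytope $P$, such that $\xc(P^j)$ is within an absolute constant factor of $\sqrt{j}\,\xc(P)$ for all $j\le k$. Consequently, for every $\varepsilon>0$ there are $0/1$-polytopes with $\xc(P\times P)\le(\sqrt2+\varepsilon)\xc(P)$. The upper bounds come from an infinitesimal motion of a nonnegative factorization in which all factors of the product share the same rank-one terms. The matching lower bounds count the degrees of freedom of sparse factorizations.
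\end{abstract}

\section{Introduction}

Let $P\subseteq\R^n$ be a polytope. An extension of $P$ is a polytope that maps onto $P$ under an affine map, and the extension complexity $\xc(P)$ is the least number of facets of an extension. It measures how many inequalities a linear program needs to describe $P$ when auxiliary variables are allowed. By a theorem of Yannakakis \cite{Yan91}, it equals the nonnegative rank of a slack matrix of $P$. This article concerns the extension complexity of the Cartesian powers $P^k=P\times\dots\times P$.

A product of extensions is an extension of the product, so
\begin{equation}\label{eq:sum}
\xc(P_1\times\dots\times P_k)\le \xc(P_1)+\dots+\xc(P_k).
\end{equation}
Equality would mean that nothing is gained by formulating several independent linear optimization problems together. Whether it always holds was asked in \cite[Conjecture~1]{GPS18} and \cite[Problem~3]{Wel15}. For two factors, equality holds if one of them is a simplex \cite{GPS18} or, more generally, a pyramid \cite{TWZ17}. Liu \cite{Liu26} recently showed that equality can fail and that the savings are unbounded.

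This leaves the direct sum problem for extension complexity: is \eqref{eq:sum} tight up to a constant factor? To our knowledge this was open. We answer it in the negative, already for polygons and for $0/1$-polytopes, and we determine the rate of growth in our examples.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $N$ be a power of $8$ that is sufficiently large in terms of $k$. There is a polytope $P$ such that
\begin{equation}\label{eq:main}
\tfrac15\sqrt{jN}\;\le\;\xc(P^j)\;\le\;13\sqrt{jN}\qquad\text{for all }1\le j\le k.
\end{equation}
In particular, $\xc(P^k)\le 65\sqrt{k}\,\xc(P)$. One can choose $P$ to be either of the following:
\begin{enumerate}
\item a convex polygon with $2N$ vertices;
\item a $0/1$-polytope.
\end{enumerate}
\end{theorem}

For two factors, this gives a saving of more than $29$ percent of the right-hand side of \eqref{eq:sum}.

\begin{corollary}\label{cor:two}
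For every $\varepsilon>0$ there are polytopes $P$ of arbitrarily large extension complexity with
\[
\xc(P\times P)\le(\sqrt2+\varepsilon)\,\xc(P).
\]
They can be chosen to be $0/1$-polytopes, or to have dimension bounded in terms of $\varepsilon$.
\end{corollary}

Our proof uses the language of the rigidity theory of matrix factorizations, developed for nonnegative factorizations by Krone and Kubjas \cite{KK21} and for positive semidefinite factorizations by Dawson, Ho\c{s}ten, Kubjas and Mets\"alampi \cite{DHKM24}. There one linearizes a factorization, notes that only factors on the boundary of the cone restrict the first-order motions, and then passes from first-order motions to actual ones. Those papers keep the matrix fixed and ask whether its factorization is unique. We prescribe a direction in which the matrix has to move, and look for a small factorization that is flexible enough to follow it.

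Several ideas are borrowed. That many copies of a hard problem can be cheaper than the sum of their costs is Uhlig's mass production phenomenon for Boolean circuits \cite{Uhl74}. One layer of the code in Lemma~\ref{lem:code} is a version of the subcube batch code of \cite{IKOS04}. Bounds of order $\sqrt N$ for a single polygon inscribed in a circle are due to Kwan, Sauermann and Zhao \cite{KSZ22}, and Black, Hertrich, Kober and Loho \cite{BHKL26} use a large structured summand to absorb a given polygon. Our lower bounds refine the transcendence degree argument of \cite{FRT12} and the rounding argument of \cite{Rot13}. We do not use the results of \cite{Liu26}.

The proof has two stages. First we consider the slack matrix of a product of $k$ cubes with $N$ vertices each. We show that $O(\sqrt{kN})$ additional rank-one terms allow it to move in the direction given by an arbitrary table of $N$ numbers, in all $k$ factors at once (Theorem~\ref{thm:motion}). Then we realize the table as the depths to which the vertices of a regular polygon or of a cube are cut off, and we prove that for typical depths no construction is better by more than a constant factor.

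Section~\ref{sec:motions} defines motions with a prescribed velocity and treats the case of one factor as an example. Section~\ref{sec:prelim} contains the two lemmas that are responsible for the factor $\sqrt k$, one for the lower bound and one for the upper bound. In Section~\ref{sec:hamming} we construct the shared motion. In Section~\ref{sec:xc} we apply it to polygons and to $0/1$-polytopes, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:two}.

\section{Infinitesimal motions of nonnegative factorizations}\label{sec:motions}

Section~\ref{sec:velocity} introduces the motions we need and two ways of producing them. Section~\ref{sec:hamming-def} introduces the matrices that we want to move. We write $[k]=\{1,\dots,k\}$, and $\mathbf 1[\,\cdot\,]$ for the indicator of a condition.

\subsection{Motions with a prescribed velocity}\label{sec:velocity}

A \emph{size-$r$ nonnegative factorization} of a matrix $M$ is an equation $M=AB$, where $A$ and $B$ are entrywise nonnegative and $A$ has $r$ columns. The least such $r$ is the nonnegative rank $\rank_+(M)$. It is subadditive, and it is at most the number of distinct rows and at most the number of distinct columns of $M$.

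\begin{definition}[Infinitesimal motion]\label{def:motion}
An \emph{infinitesimal motion with velocity $D$} of a nonnegative factorization $M=AB$ is a pair $(\dot A,\dot B)$ such that
\begin{enumerate}
\item $\dot AB+A\dot B=D$, and
\item $\dot A$ is nonnegative at the zero entries of $A$, and $\dot B$ is nonnegative at the zero entries of $B$.
\end{enumerate}
The motion is \emph{linear} if $\dot A=0$. A linear motion \emph{lasts until} $t_0>0$ if $B+t_0\dot B\ge0$.
\end{definition}

\begin{remark}\label{rem:integrate}
For $D=0$ these are the infinitesimal motions of \cite{KK21}; their semidefinite counterparts are studied in \cite{DHKM24}. A linear motion has no second-order term, that is, $M+tD=A(B+t\dot B)$. Hence, if a size-$r$ factorization has a linear motion with velocity $D$ that lasts until $t_0$, then $\rank_+(M+tD)\le r$ for $0\le t\le t_0$.
\end{remark}

A factorization becomes more flexible when we add terms that vanish at time zero.

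\begin{lemma}\label{lem:dormant}
Suppose that a size-$r$ nonnegative factorization of $M$ has a linear motion with velocity $D$ that lasts until $t_0$. Let $W$ be a nonnegative matrix with $\rank_+(W)\le s$. Then some size-$(r+s)$ nonnegative factorization of $M$ has a linear motion with velocity $D+W$ that lasts until $t_0$.
\end{lemma}

\begin{proof}
Let $W=A'B'$ be a nonnegative factorization of size $s$. Append the columns of $A'$ to $A$, append $s$ zero rows to $B$, and append the rows of $B'$ to $\dot B$.
\end{proof}

\begin{lemma}\label{lem:affine}
Let the rows of $M$ and $D$ be partitioned into $s$ blocks, each indexed by $\{0,1\}^p$ with $p\ge1$. Suppose that on each block, every column of $M$ and of $D$ is an affine function of the row index. If $M\ge0$ and $M+t_0D\ge0$ for some $t_0>0$, then $M$ has a size-$2ps$ nonnegative factorization with a linear motion of velocity $D$ that lasts until $t_0$.
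\end{lemma}

\begin{proof}
An affine function on $\{0,1\}^p$ is its minimum plus a nonnegative combination of the $2p$ functions $x_\nu$ and $1-x_\nu$. Since $1=x_1+(1-x_1)$, every nonnegative affine function is a nonnegative combination of these functions. Let the columns of $A$ be these functions on the individual blocks, extended by zero. Then $M=AB$ and $M+t_0D=AB'$ with $B,B'\ge0$. Take $\dot B=(B'-B)/t_0$.
\end{proof}

\subsection{Hamming matrices}\label{sec:hamming-def}

From now on $N=2^m$, and $d$ denotes the Hamming distance between binary strings.

\begin{definition}[Hamming matrix]\label{def:hamming}
Let $c\colon\{0,1\}^m\to[-1,1]$. The matrices $M_k$ and $D_{k,c}$ have rows $(i,e)\in[k]\times\{0,1\}^m$ and columns $(e^1,\dots,e^k)\in(\{0,1\}^m)^k$, and their entries are
\[
M_k=d(e,e^i),\qquad D_{k,c}=c(e)-c(e^i).
\]
\end{definition}

As here, we will describe matrices by a formula for their general entry. The matrix $M_k$ records the slacks of certain valid inequalities at the vertices of $([0,1]^m)^k$.

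\begin{example}\label{ex:one}
Let $k=1$ and let $m$ be even. Split the strings into halves, $e=(a,b)$ and $e^1=(a^1,b^1)$, and put
\[
W=2d(b,b^1)+c(a,b)-c(a,b^1),\qquad Z=2d(a,a^1)+c(a,b^1)-c(a^1,b^1).
\]
Both matrices are nonnegative. The first has at most $\sqrt N$ distinct columns, and the second has at most $\sqrt N$ distinct rows. Moreover, $D_{1,c}=-2M_1+W+Z$. By Lemmas~\ref{lem:dormant} and~\ref{lem:affine}, a factorization of $M_1$ of size $2m+2\sqrt N$ has a linear motion with velocity $D_{1,c}$ that lasts until $1/2$.
\end{example}

Applying Example~\ref{ex:one} to each of $k$ factors separately costs about $2k\sqrt N$ terms. Our aim is to replace $k$ by $\sqrt k$.

\section{Preliminaries on slack matrices and codes}\label{sec:prelim}

We collect here the results that do not involve motions. The first is Yannakakis' theorem, in the form that allows redundant inequalities.

\begin{theorem}[\cite{Yan91}; see also \cite{FMPTW15}]\label{thm:yan}
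Let $P=\{x:\ell_1(x)\ge0,\dots,\ell_p(x)\ge0\}$ be a polytope of dimension at least one, where the $\ell_\nu$ are affine functions. Then $\xc(P)$ is the nonnegative rank of the slack matrix $(\ell_\nu(v))$, where $v$ runs over the vertices of $P$.
\end{theorem}

A small extension of a power of $P$ yields a sparse factorization for $P$ itself. This will give the lower bounds.

\begin{lemma}\label{lem:sparse}
Let $P$ be a full-dimensional polytope of dimension at least one. Let $\ell_e$, $e\in\{0,1\}^m$, be affine functions with $\min_P\ell_e=0$. Suppose that $\xc(P^k)\le r$. Then there are a set $I\subseteq\{0,1\}^m$ of size $N/2$, vectors $A_e\in\R^r_+$ for $e\in I$, and vectors $B_v\in[0,1]^r$ for the vertices $v$ of $P$, such that
\begin{enumerate}
\item $\ell_e(v)=\langle A_e,B_v\rangle$ for all $e\in I$ and all $v$;
\item each $A_e$ has at most $2r/k$ nonzero entries, and these are at most $\max_P\ell_e$;
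\item every linear relation among the $A_e$ also holds among the $\ell_e$, $e\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:yan}, there are vectors in $\R_+^r$ with
$\ell_e(v_i)=\langle A_{i,e},B_{v_1,\dots,v_k}\rangle$
for all $i$, all $e$ and all vertices $v_1,\dots,v_k$ of $P$. For any $e^1,\dots,e^k$, the $k$ sets
\[
\supp A_{i,e^i}\setminus\bigcup_{l\ne i}\supp A_{l,e^l},\qquad i\in[k],
\]
are disjoint subsets of $[r]$. By averaging, we can fix $i$ and $(e^l)_{l\neq i}$ such that, with $S=\bigcup_{l\ne i}\supp A_{l,e^l}$, the mean of $|\supp A_{i,e}\setminus S|$ over $e\in\{0,1\}^m$ is at most $r/k$. So this number is at most $2r/k$ on some set $I$ of $N/2$ strings.

For $l\ne i$ fix a vertex $v_l$ with $\ell_{e^l}(v_l)=0$. Let $B_v$ be the vector $B_{v_1,\dots,v_k}$ with $v_i=v$. It is orthogonal to each $A_{l,e^l}$ with $l\neq i$, so it vanishes on $S$. Obtain $A_e$ from $A_{i,e}$ by setting to zero every coordinate in which all the $B_v$ vanish. Rescale each remaining coordinate so that its maximum over the $B_v$ is $1$, and rescale the $A_e$ inversely. This gives (1) and (2). Statement (3) follows from (1), because the vertices of $P$ affinely span the ambient space.
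\end{proof}

The next lemma is behind the upper bound. It stores a table $c$ in a matrix $H$ with only $O(k)$ positions per table entry, so that $k$ users can look up entries at the same time. User $i$, who wants $c(u)$, adds up the entries of a vector $H\theta$ over a set of rows $R_i(u)$. These rows involve only the columns in a set $K_i(u)$. The sets $R_i(u)$ and $K_i(u)$ do not depend on the requests of the other users, and $\theta$ avoids every column that two users can see.

\begin{lemma}\label{lem:code}
For every $k\ge1$ there are finite sets $\Gamma,\Omega,U$, a linear map $c\mapsto H^c$ from $\R^U$ to $\R^{\Gamma\times\Omega}$, and sets $R_i(u)\subseteq\Gamma$ and $K_i(u)\subseteq\Omega$ for $i\in[k]$, $u\in U$, with the following properties.
\begin{enumerate}
\item $|U|$ is a power of two and $|\Gamma||\Omega|\le16k|U|$.
\item $H^c(\sigma,\omega)=0$ whenever $\sigma\in R_i(u)$ and $\omega\notin K_i(u)$.
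\item For every $(u^1,\dots,u^k)\in U^k$ there is a vector $\theta\in\R^\Omega$, supported on the elements that lie in exactly one of the sets $K_1(u^1),\dots,K_k(u^k)$, such that
\[
\sum_{\sigma\in R_i(u^i)}\ \sum_{\omega\in\Omega}H^c(\sigma,\omega)\,\theta(\omega)=c(u^i)\qquad\text{for all }i\in[k]\text{ and }c\in\R^U.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=4k$, $\Lambda=[q]^k$ and $\Omega=\Lambda\times[q]$, and let $\Gamma$ be the set of all functions $\rho\colon\Lambda\to[q]$. Write $\rho[\mu\to\tau]$ for the function obtained from $\rho$ by changing its value at $\mu$ to $\tau$. Let $\mathcal C$ be the vector space of functions $h\colon\Gamma\times\Lambda\to\R$ such that
\begin{itemize}
\item[(C1)] for every $\rho$, the function $h(\rho,\cdot)$ sums to zero along every axis-parallel line in $\Lambda$;
\item[(C2)] for every $\rho$ and $\mu$, the function $\tau\mapsto h(\rho[\mu\to\tau],\mu)$ on $[q]$ is a polynomial of degree less than $q-k$.
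\end{itemize}
Condition (C1) consists of $|\Gamma|\cdot k|\Lambda|/q$ linear equations. For each $\mu$, the set $\Gamma$ splits into $|\Gamma|/q$ sets of the form $\{\rho[\mu\to\tau]:\tau\in[q]\}$, and (C2) imposes $k$ equations on each. Thus each condition has codimension at most $|\Gamma||\Lambda|/4$, and $\dim\mathcal C\ge|\Gamma||\Lambda|/2$. We can therefore choose $U\subseteq\Gamma\times\Lambda$ such that the restriction map $\mathcal C\to\R^U$ is onto, $|U|$ is a power of two, and $|U|\ge|\Gamma||\Lambda|/4$. This gives (1).

Fix a linear right inverse $c\mapsto h$ of the restriction map, and define
\[
H^c\bigl(\sigma,(\mu,\tau)\bigr)=\mathbf 1[\sigma(\mu)=\tau]\;h(\sigma,\mu).
\]
For $u=(\rho,\lambda)\in U$ define
\begin{align*}
R_i(u)&=\{\rho[\mu\to\tau]:\ \mu_i=\lambda_i\text{ and }\tau\ne\rho(\mu)\},\\
K_i(u)&=\{(\mu,\tau):\ \mu_i=\lambda_i\text{ or }\tau=\rho(\mu)\}.
\end{align*}
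A function $\sigma\in R_i(u)$ agrees with $\rho$ at every $\mu$ with $\mu_i\ne\lambda_i$. This gives (2).

For (3), write $u^l=(\rho^l,\lambda^l)$ and fix $i$. Put
\[
\Lambda_i=\{\mu\in\Lambda:\ \mu_i=\lambda^i_i\text{ and }\mu_l\ne\lambda^l_l\text{ for all }l\ne i\}.
\]
Call $\omega=(\mu,\tau)$ \emph{free for $i$} if $\mu\in\Lambda_i$ and $\tau\notin\{\rho^1(\mu),\dots,\rho^k(\mu)\}$. Such an $\omega$ lies in $K_i(u^i)$ and in no $K_l(u^l)$ with $l\ne i$. The only $\sigma\in R_i(u^i)$ with $\sigma(\mu)=\tau$ is $\rho^i[\mu\to\tau]$, so
\begin{equation}\label{eq:free}
\sum_{\sigma\in R_i(u^i)}H^c(\sigma,\omega)=h(\rho^i[\mu\to\tau],\mu).
\end{equation}
For each $\mu\in\Lambda_i$, at least $q-k$ pairs $(\mu,\tau)$ are free for $i$. By (C2) and interpolation, $h(\rho^i,\mu)$ is a linear combination of the numbers \eqref{eq:free}, with coefficients independent of $h$.

Next let $J=\{l\ne i:\lambda^i_l=\lambda^l_l\}$. Applying (C1) once in each direction $l\in J$ gives
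\[
h(\rho^i,\lambda^i)=(-1)^{|J|}\sum_\mu h(\rho^i,\mu),
\]
where the sum is over the $\mu$ that differ from $\lambda^i$ exactly in the coordinates in $J$. All these $\mu$ lie in $\Lambda_i$. Hence $c(u^i)=h(\rho^i,\lambda^i)$ is a linear combination of the numbers \eqref{eq:free} over the $\omega$ that are free for $i$, with coefficients independent of $c$. Let $\theta_i\in\R^\Omega$ be the vector of these coefficients.

Put $\theta=\theta_1+\dots+\theta_k$. This vector has the required support. For $l\ne i$ the vector $\theta_l$ vanishes on $K_i(u^i)$, so by (2) it contributes nothing to the $i$-th equation in (3).
\end{proof}

\section{Shared motions of Hamming matrices}\label{sec:hamming}

We now extend Example~\ref{ex:one} to $k$ factors. In Section~\ref{sec:shared} we define versions of $W$ and $Z$ that serve all factors at once. In Section~\ref{sec:remainder} we correct the errors that the sharing causes. The result is Theorem~\ref{thm:motion}.

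Fix $k$ and the data of Lemma~\ref{lem:code}, including one vector $\theta$ for each element of $U^k$. Choose $\eta\ge1$ that bounds the absolute values of the entries of all these vectors and of all $H^c$ with $c\in[-1,1]^U$. Put $\kappa=\eta^2|\Gamma||\Omega|$. This number depends only on $k$.

Write $|U|=2^{m_0}$ and identify $U$ with $\{0,1\}^{m_0}$. For large $m$ we can write $m=m_0+m_1+m_2$ with $m_1,m_2\ge1$ so that the ratio of $|\Gamma|2^{m_1}$ to $2|\Omega|2^{m_2}$ lies in $[\frac12,2]$, because moving one unit from $m_2$ to $m_1$ multiplies this ratio by $4$. The product of the two numbers is at most $32kN$, and the square of their sum is at most $9/2$ times their product. Therefore
\begin{equation}\label{eq:cost}
|\Gamma|2^{m_1}+2|\Omega|2^{m_2}\le12\sqrt{kN}.
\end{equation}
We split strings accordingly. A row of $M_k$ is $(i,e)$ with $e=(u,a,b)$, and a column is $(e^1,\dots,e^k)$ with $e^l=(u^l,a^l,b^l)$. Given $c\colon\{0,1\}^m\to[-1,1]$, we write $H_{\alpha,\beta}$ for the matrix $H^{c(\cdot,\alpha,\beta)}$, where $\alpha\in\{0,1\}^{m_1}$ and $\beta\in\{0,1\}^{m_2}$.

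\subsection{The shared terms}\label{sec:shared}

The following data depend only on the column.
\begin{itemize}
\item $\theta$ is the vector associated with $(u^1,\dots,u^k)$.
\item $b_\omega=b^l$ if $l$ is the unique index with $\omega\in K_l(u^l)$. If there is no unique such index, $b_\omega$ is the zero string.
\item $a_\sigma=a^l$ if $l$ is the unique index with $\sigma\in R_l(u^l)$. If there is no unique such index, $a_\sigma$ is the zero string.
\item $\chi(\sigma)=0$ if $\sigma\in R_l(u^l)$ for at least two indices $l$, and $\chi(\sigma)=1$ otherwise.
\item $z(\sigma,\alpha)=\sum_{\omega\in\Omega}\theta(\omega)H_{\alpha,b_\omega}(\sigma,\omega)$.
\end{itemize}
Suppose that $\chi(\sigma)=0$. By Lemma~\ref{lem:code}(2), a nonzero entry $H_{\alpha,\beta}(\sigma,\omega)$ forces $\omega$ to lie in two of the sets $K_l(u^l)$, and then $\theta(\omega)=0$. Hence
\begin{equation}\label{eq:collision}
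z(\sigma,\cdot)=0\quad\text{if }\chi(\sigma)=0.
\end{equation}
The function
\[
G(\omega,\beta)=\sum_{\sigma\in R_i(u)}H_{a,\beta}(\sigma,\omega)
\]
depends only on the row, and it vanishes for $\omega\notin K_i(u)$. We have $|G|\le\kappa$ and $|z|\le\kappa$. Define two matrices by
\begin{align*}
W&=\sum_{\omega\in K_i(u)}\Bigl(2\kappa|\theta(\omega)|\,d(b,b_\omega)+\theta(\omega)\bigl(G(\omega,b)-G(\omega,b_\omega)\bigr)\Bigr),\\
Z&=\sum_{\sigma\in R_i(u)}\Bigl(2\kappa\chi(\sigma)\,d(a,a_\sigma)+z(\sigma,a)-z(\sigma,a_\sigma)\Bigr).
\end{align*}

\begin{lemma}\label{lem:WZ}
The matrices $W$ and $Z$ are nonnegative, and $\rank_+(W+Z)\le12\sqrt{kN}$.
\end{lemma}

\begin{proof}
The matrix $W$ is the sum, over $\omega\in\Omega$, $\beta\in\{0,1\}^{m_2}$ and $s\in\{1,-1\}$, of the products
\[
\mathbf 1[\omega\in K_i(u)]\Bigl(2\kappa\,d(b,\beta)+s\bigl(G(\omega,b)-G(\omega,\beta)\bigr)\Bigr)\ \cdot\ \mathbf 1[b_\omega=\beta]\max\{s\theta(\omega),0\}.
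\]
The factor before the dot depends only on the row. It is zero if $\beta=b$, and otherwise it is nonnegative because $|G|\le\kappa$. The factor after the dot is nonnegative and depends only on the column.

The matrix $Z$ is the sum, over $\sigma\in\Gamma$ and $\alpha\in\{0,1\}^{m_1}$, of the products
\[
\mathbf 1[\sigma\in R_i(u),\ a=\alpha]\ \cdot\ \bigl(2\kappa\chi(\sigma)\,d(\alpha,a_\sigma)+z(\sigma,\alpha)-z(\sigma,a_\sigma)\bigr).
\]
Again the first factor depends only on the row and the second only on the column. The second factor is zero if $\alpha=a_\sigma$, and by \eqref{eq:collision} it is zero if $\chi(\sigma)=0$. Otherwise it is nonnegative because $|z|\le\kappa$. The total number of products is bounded by \eqref{eq:cost}.
\end{proof}

\subsection{The remainder}\label{sec:remainder}

Exchanging the order of summation gives
\[
\sum_{\omega\in K_i(u)}\theta(\omega)G(\omega,b_\omega)=\sum_{\omega\in\Omega}\theta(\omega)G(\omega,b_\omega)=\sum_{\sigma\in R_i(u)}z(\sigma,a).
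\]
These terms cancel in $W+Z$, just as the terms $c(a,b^1)$ do in Example~\ref{ex:one}. What is left is
\begin{equation}\label{eq:WplusZ}
W+Z=X+g-\zeta,
\end{equation}
where
\begin{gather*}
X=2\kappa\sum_{\omega\in K_i(u)}|\theta(\omega)|\,d(b,b_\omega)+2\kappa\sum_{\sigma\in R_i(u)}\chi(\sigma)\,d(a,a_\sigma),\\
g=\sum_{\omega\in\Omega}\theta(\omega)G(\omega,b),\qquad
\zeta=\sum_{\sigma\in R_i(u)}z(\sigma,a_\sigma).
\end{gather*}
By the choice of $\kappa$ we have $|g|\le\kappa$ and $|\zeta|\le\kappa$. Since $\sum_\omega|\theta(\omega)|\le\kappa$ and $|\Gamma|\le\kappa$, we also have $0\le X\le2\kappa^2m$. The entry $g$ depends on the column only through $(u^1,\dots,u^k)$. Therefore the nonnegative matrix
\[
Y=\mathbf 1[u\ne u^i]\,\bigl(\kappa+1+c(e)-g\bigr)
\]
has at most $|U|^k$ distinct columns.

\begin{lemma}\label{lem:remainder}
Let $D'=D_{k,c}-W-Z-Y$. For fixed $(i,u)$, every column of $D'$ is an affine function of $(a,b)$. Moreover, $D'\ge-6\kappa^2m\,M_k$ entrywise.
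\end{lemma}

\begin{proof}
For fixed $(i,u)$ and a fixed column, $X$ is an affine function of $(a,b)$ and $\zeta$ is constant.

Suppose first that $u=u^i$. Every $\omega\in K_i(u)$ with $\theta(\omega)\ne0$ has $b_\omega=b^i$, and every $\sigma\in R_i(u)$ with $\chi(\sigma)=1$ has $a_\sigma=a^i$. It follows that
\[
X\le2\kappa^2\bigl(d(b,b^i)+d(a,a^i)\bigr)=2\kappa^2d(e,e^i).
\]
The same two observations, together with \eqref{eq:collision} and Lemma~\ref{lem:code}(2) and (3), give
\[
\zeta=\sum_{\sigma\in R_i(u^i)}z(\sigma,a^i)=\sum_{\sigma\in R_i(u^i)}\sum_{\omega\in\Omega}H_{a^i,b^i}(\sigma,\omega)\theta(\omega)=c(e^i).
\]
Lemma~\ref{lem:code}(3), applied to $H_{a,b}$, gives $g=c(u^i,a,b)=c(e)$. By \eqref{eq:WplusZ} we get $D'=-X$, and both claims hold in this case.

Now suppose that $u\ne u^i$. Then
\[
D'=\zeta-c(e^i)-\kappa-1-X.
\]
This is affine in $(a,b)$, and it is at least $-2\kappa-2-2\kappa^2m\ge-6\kappa^2m$. Since $d(e,e^i)\ge1$, both claims hold in this case as well.
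\end{proof}

\begin{theorem}\label{thm:motion}
For every $k\ge1$ there is an integer $\gamma_k\ge1$ such that the following holds for all sufficiently large $m$. For every $c\colon\{0,1\}^m\to[-1,1]$, the matrix $M_k$ has a nonnegative factorization of size at most $12\sqrt{kN}+\gamma_km$ with a linear motion of velocity $D_{k,c}$ that lasts until $1/(\gamma_km)$. In particular,
\[
\rank_+(M_k+tD_{k,c})\le12\sqrt{kN}+\gamma_km\qquad\text{for }0\le t\le\frac1{\gamma_km}.
\]
\end{theorem}

\begin{proof}
Partition the rows into $k|U|$ blocks according to $(i,u)$. By Lemmas~\ref{lem:affine} and~\ref{lem:remainder}, a factorization of $M_k$ of size at most $2mk|U|$ has a linear motion with velocity $D'$ that lasts until $1/(6\kappa^2m)$. By Lemma~\ref{lem:WZ}, we have $\rank_+(W+Z+Y)\le12\sqrt{kN}+|U|^k$. Apply Lemma~\ref{lem:dormant} to this matrix, and take $\gamma_k\ge\max\{6\kappa^2,\,2k|U|+|U|^k\}$. The last statement follows from Remark~\ref{rem:integrate}.
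\end{proof}

\section{Motions and extension complexity}\label{sec:xc}

It remains to pass from matrices to polytopes. Section~\ref{sec:trunc} gives a general upper bound for truncations. We apply it to polygons in Section~\ref{sec:polygons} and to $0/1$-polytopes in Section~\ref{sec:01}, and in each case we prove the matching lower bound. Section~\ref{sec:two} treats two factors.

Throughout this section $k$ is fixed and $m$ is sufficiently large in terms of $k$. We put $L=m\max\{\gamma_1,\dots,\gamma_k\}$. Constants in $O(\cdot)$ may depend on $k$.

\subsection{Truncations}\label{sec:trunc}

Let $Q$ be a polytope, and let $f_e$, $e\in\{0,1\}^m$, be affine functions. For $\delta>0$ and $c\colon\{0,1\}^m\to(0,\delta]$ put
\[
\ell_e=f_e-c(e),\qquad P_c=\{x\in Q:\ \ell_e(x)\ge0\text{ for all }e\}.
\]

\begin{proposition}\label{prop:trunc}
Let $\dim P_c\ge1$. Suppose that each vertex $v$ of $P_c$ has a label $e(v)\in\{0,1\}^m$ such that the matrix
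\[
E(e,v)=f_e(v)-c(e(v))-\delta L\,d(e,e(v))
\]
is nonnegative. Then for all $j\le k$,
\[
\xc(P_c^j)\le12\sqrt{jN}+L+j\bigl(\rank_+(E)+\xc(Q)\bigr).
\]
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm:yan}. The columns of the slack matrix of $P_c^j$ are indexed by tuples $(v_1,\dots,v_j)$ of vertices of $P_c$. Each $v_i$ is a convex combination of vertices of $Q$, so the rows that come from the inequalities of $Q$ form a matrix of nonnegative rank at most $j\xc(Q)$.

The other rows are indexed by pairs $(i,e)$. With $e^i=e(v_i)$ and $\tilde c=-c/\delta$, their entries are
\[
\ell_e(v_i)=E(e,v_i)+\delta L\Bigl(d(e,e^i)+\frac1L\bigl(\tilde c(e)-\tilde c(e^i)\bigr)\Bigr).
\]
The first summand forms a matrix of nonnegative rank at most $j\rank_+(E)$. Every column of the second summand is a column of $\delta L\,(M_j+L^{-1}D_{j,\tilde c})$, so Theorem~\ref{thm:motion} applies to it.
\end{proof}

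\subsection{Polygons}\label{sec:polygons}

Let $Q$ be the regular $N$-gon whose vertices are the unit vectors with arguments equal to the odd multiples of $\pi/N$. It satisfies $\xc(Q)=O(m)$ \cite{BN01,FRT12}. We label its vertices by means of the repeated folding that underlies this bound; see also \cite{KP11}.

For $x\in\R^2\setminus\{0\}$ let $\varphi_1(x)\in(-\pi,\pi]$ be its argument, and put
\[
\varphi_{\nu+1}(x)=|\varphi_\nu(x)|-\pi/2^\nu\qquad\text{for }\nu\in[m].
\]
By induction $|\varphi_\nu|\le\pi/2^{\nu-1}$. If $y$ is a vertex of $Q$, then $\varphi_1(y),\dots,\varphi_m(y)$ are odd multiples of $\pi/N$. Hence $|\varphi_m(y)|=\pi/N$ and $\varphi_{m+1}(y)=0$. Running the recursion backwards shows that $y$ is determined by the signs of $\varphi_1(y),\dots,\varphi_m(y)$. We can therefore denote the vertices by $y_e$, $e\in\{0,1\}^m$, where the bit $e_\nu$ records the sign of $\varphi_\nu(y_e)$.

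Let $f_e(x)=1-\langle y_e,x\rangle$. For small $\delta$, the polygon $P_c$ arises from $Q$ by cutting off each vertex $y_e$ at depth $c(e)$, and it has $2N$ vertices.

\begin{proposition}\label{prop:polygon-upper}
If $\delta$ is sufficiently small in terms of $k$ and $m$, then $\xc(P_c^j)\le13\sqrt{jN}$ for all $j\le k$ and all $c\colon\{0,1\}^m\to(0,\delta]$.
\end{proposition}

\begin{proof}
For real $\varphi$ and $\psi$ we have
\[
\cos(\varphi-\psi)=\cos(|\varphi|-|\psi|)-2\cdot\mathbf 1[\varphi\psi<0]\,\sin|\varphi|\sin|\psi|.
\]
Put $p_\nu(e)=\sin|\varphi_\nu(y_e)|$ and $q_\nu(x)=2\|x\|\sin|\varphi_\nu(x)|$. Applying the identity $m$ times gives
\begin{equation}\label{eq:fold}
\langle y_e,x\rangle=\|x\|\cos\varphi_{m+1}(x)-\sum_{\nu=1}^m\mathbf 1[\varphi_\nu(x)\varphi_\nu(y_e)<0]\;p_\nu(e)\,q_\nu(x).
\end{equation}
Let $s_0=\sin(\pi/N)$, so that $p_\nu(e)\ge s_0$ and $q_\nu(y_e)\ge2s_0$.

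Each vertex $v$ of $P_c$ lies on exactly one of the lines $\ell_e=0$. Let $e(v)$ be its index. The distance from $v$ to $y_{e(v)}$ tends to zero with $\delta$. So for small $\delta$, the numbers $\varphi_\nu(v)$ and $\varphi_\nu(y_{e(v)})$ have the same sign and $q_\nu(v)\ge s_0$, for all $\nu\in[m]$. We also take $\delta L\le s_0^2$. Since $f_e(v)-c(e(v))=\langle y_{e(v)}-y_e,v\rangle$, equation \eqref{eq:fold} gives
\[
E(e,v)=\sum_{\nu=1}^m\mathbf 1[e_\nu\ne e(v)_\nu]\Bigl(\bigl(p_\nu(e)-s_0\bigr)q_\nu(v)+\bigl(s_0q_\nu(v)-\delta L\bigr)\Bigr).
\]
In each summand, both the indicator and the expression in large parentheses are sums of two nonnegative matrices of rank at most one. Hence $E\ge0$ and $\rank_+(E)\le4m$. Proposition~\ref{prop:trunc} gives $\xc(P_c^j)\le12\sqrt{jN}+O(m)$.
\end{proof}

\begin{proposition}\label{prop:polygon-lower}
Let $\delta$ be as in Proposition~\ref{prop:polygon-upper}. If the $N$ numbers $c(e)$ are algebraically independent over $\mathbb Q$, then $\xc(P_c^j)>\frac15\sqrt{jN}$ for all $j\le N$.
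\end{proposition}

\begin{proof}
Let $r=\xc(P_c^j)$ and apply Lemma~\ref{lem:sparse} with $j$ in place of $k$. Choose $J\subseteq I$ such that $(A_t)_{t\in J}$ is a basis of the span of the $A_e$, so that $|J|\le r$. Let $F\subseteq\R$ be the field generated by the coordinates of all $y_e$, together with the numbers $c(t)$ and the entries of $A_t$ for $t\in J$. The coordinates of the $y_e$ are algebraic, so $F$ has transcendence degree at most $r+2r^2/j$.

Fix $e\in I$, and consider the following linear program in $\lambda\in\R^J$:
\[
\text{minimize }\sum_{t\in J}\lambda_t\bigl(1-c(t)\bigr)\quad\text{subject to}\quad\sum_{t\in J}\lambda_tA_t\ge0,\quad\sum_{t\in J}\lambda_ty_t=y_e.
\]
If $\lambda$ is feasible with value $\xi$, then $\xi-\langle y_e,v\rangle=\langle\sum_t\lambda_tA_t,B_v\rangle\ge0$ at every vertex $v$ of $P_c$. Thus $\xi\ge1-c(e)$. By Lemma~\ref{lem:sparse}(3), the coordinate vector of $A_e$ in the basis $(A_t)$ is feasible and has value $1-c(e)$. So $1-c(e)$ is the optimal value of a linear program with data in $F$, and it therefore lies in $F$.

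It follows that $F$ contains $N/2$ algebraically independent numbers, and $N/2\le r+2r^2/j$. If $r\le\frac15\sqrt{jN}$ and $j\le N$, then the right-hand side is at most $N/5+2N/25<N/2$, a contradiction.
\end{proof}

\subsection{$0/1$-Polytopes}\label{sec:01}

Let $m$ be divisible by $3$, and put
\[
\delta=N^{1/3},\qquad T=5L\delta,\qquad Q=[0,1]^{m\times T}.
\]
For $e\in\{0,1\}^m$ let $w_e$ be the vertex of $Q$ whose $\nu$-th row is constantly $e_\nu$. Let $f_e$ be the affine function that equals $\|x-w_e\|_1$ on $Q$. We consider integer depths $c\colon\{0,1\}^m\to\{1,\dots,\delta\}$.

\begin{lemma}\label{lem:01}
The polytope $P_c$ is a full-dimensional $0/1$-polytope, and $\min_{P_c}\ell_e=0$ for every $e$.
\end{lemma}

\begin{proof}
The center of $Q$ satisfies all inequalities strictly. For $e\ne e'$ we have $f_e+f_{e'}\ge T>2\delta$ on $Q$. Hence at most one $\ell_e$ vanishes at any given point of $Q$, and every vertex of $P_c$ is a vertex of $Q$ or a point on an edge of $Q$ at which some $\ell_e$ vanishes. Along an edge of $Q$, the function $\ell_e$ runs between two consecutive integers, so it can vanish only at an endpoint. Finally, any vertex of $Q$ at distance $c(e)$ from $w_e$ lies in $P_c$.
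\end{proof}

\begin{proposition}\label{prop:01-upper}
For every $c\colon\{0,1\}^m\to\{1,\dots,\delta\}$ and all $j\le k$, we have $\xc(P_c^j)\le13\sqrt{jN}$.
\end{proposition}

\begin{proof}
For a vertex $v$ of $P_c$, let $e(v)_\nu$ be a most frequent entry in the $\nu$-th row of $v$, and let $n_\nu\le T/2$ be the number of other entries in that row. Then $f_{e(v)}(v)=\sum_\nu n_\nu$, and
\[
E(e,v)=\Bigl(\sum_{\nu=1}^m n_\nu-c(e(v))\Bigr)+\sum_{\nu=1}^m\mathbf 1[e_\nu\ne e(v)_\nu]\,(T-2n_\nu-\delta L).
\]
The first term is nonnegative because $v\in P_c$. Let $s$ be the number of indices with $T-2n_\nu<\delta L$, that is, with $n_\nu>2\delta L$. If $s=0$, then $E(e,v)\ge0$. If $s\ge1$, then
\[
E(e,v)\ge2s\delta L-\delta-s\delta L\ge0.
\]
Every column of $E$ is an affine function of $e$, so Lemma~\ref{lem:affine} with $D=0$ gives $\rank_+(E)\le2m$. Also $\xc(Q)\le2mT=O(m^2N^{1/3})$. Proposition~\ref{prop:trunc} gives $\xc(P_c^j)\le12\sqrt{jN}+O(m^2N^{1/3})$.
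\end{proof}

\begin{proposition}\label{prop:01-lower}
Let $j\le k$. The proportion of functions $c\colon\{0,1\}^m\to\{1,\dots,\delta\}$ with $\xc(P_c^j)\le\frac15\sqrt{jN}$ tends to zero as $m\to\infty$.
\end{proposition}

\begin{proof}
Let $r=\lfloor\frac15\sqrt{jN}\rfloor$, and suppose that $\xc(P_c^j)\le r$. Apply Lemma~\ref{lem:sparse} with $j$ in place of $k$. The entries of the vectors $A_e$ are at most $mT$. As in \cite{Rot13}, choose among these vectors a basis of their span that has maximal volume. List its indices as $t_1,\dots,t_r\in I$, with repetitions if necessary. By Cramer's rule and Lemma~\ref{lem:sparse}(3), for every $e\in I$ there are coefficients $\lambda_p\in[-1,1]$ with
\begin{equation}\label{eq:cramer}
A_e=\sum_{p=1}^r\lambda_pA_{t_p},\qquad\ell_e=\sum_{p=1}^r\lambda_p\ell_{t_p}.
\end{equation}
The \emph{record} of $c$ consists of the set $I$, the values of $c$ outside $I$, and, for each $p\in[r]$, the string $t_p$, the value $c(t_p)$ and the entrywise rounded vector $\lfloor r^2A_{t_p}\rfloor$.

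We claim that the record determines $c$. Suppose that $c'$ has the same record, and mark its data with primes. Then $\ell'_{t_p}=\ell_{t_p}$ and $\|A'_{t_p}-A_{t_p}\|_\infty<r^{-2}$. Let $e\in I$, and let $v$ be a vertex of $P_{c'}$ with $\ell'_e(v)=0$. By \eqref{eq:cramer},
\[
c'(e)-c(e)=\ell_e(v)=\sum_{p=1}^r\lambda_p\langle A'_{t_p},B'_v\rangle=\langle A_e,B'_v\rangle+\sum_{p=1}^r\lambda_p\langle A'_{t_p}-A_{t_p},B'_v\rangle>-1,
\]
because $A_e\ge0$ and $B'_v\in[0,1]^r$. The left-hand side is an integer, so $c'(e)\ge c(e)$. By symmetry $c'=c$ on $I$, which proves the claim.

It remains to count records. Each rounded vector has at most $2r/j$ nonzero entries. The position and value of one entry can be chosen in at most $r(r^2mT+1)=O(m^2N^{11/6})$ ways, which is at most $N^2$ for large $m$. So there are at most
\[
2^N\,\delta^{N/2}\,(N\delta)^r\,N^{4r^2/j}
\]
records. We have $4r^2/j\le4N/25$ and $\delta^{N/2}=N^{N/6}$. Dividing by the total number $\delta^N$ of functions gives a proportion of at most $2^N(N\delta)^rN^{-N/150}$. Since $r=O(\sqrt N)$, this tends to zero.
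\end{proof}

The two families together prove the theorem stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N=2^m$ with $m$ divisible by $3$. For the polygon, take $\delta$ as in Proposition~\ref{prop:polygon-upper} and choose algebraically independent depths in $(0,\delta]$. Propositions~\ref{prop:polygon-upper} and~\ref{prop:polygon-lower} give \eqref{eq:main}.

For the $0/1$-polytope, Proposition~\ref{prop:01-lower} shows that for large $m$ some $c$ satisfies the lower bound in \eqref{eq:main} for all $j\le k$ simultaneously. By Lemma~\ref{lem:01}, $P_c$ is a $0/1$-polytope, and Proposition~\ref{prop:01-upper} gives the upper bound.
\end{proof}

\subsection{Two factors}\label{sec:two}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Choose $s$ with $65^{1/s}\sqrt2\le\sqrt2+\varepsilon$, and let $P$ be given by Theorem~\ref{thm:main} for $k=2^s$. Then
\[
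\prod_{p=0}^{s-1}\frac{\xc(P^{2^p}\times P^{2^p})}{\xc(P^{2^p})}=\frac{\xc(P^k)}{\xc(P)}\le65\cdot2^{s/2},
\]
so one of the $s$ ratios is at most $\sqrt2+\varepsilon$. The corresponding power $P^{2^p}$ has extension complexity at least $\frac15\sqrt N$, and $N$ can be arbitrarily large. This power is a $0/1$-polytope if $P$ is one, and it has dimension at most $2^s$ if $P$ is a polygon.
\end{proof}

The lower bounds in \eqref{eq:main} show that the exponent $1/2$ cannot be improved for our polytopes. We do not know whether other polytopes do better.

\begin{question}
Is there an absolute constant $C$ such that $\sqrt k\,\xc(P)\le C\xc(P^k)$ for all $k$ and all polytopes $P$ of positive dimension? Can $\sqrt2$ in Corollary~\ref{cor:two} be replaced by a smaller number?
\end{question}

\begin{remark}
The set $U$ in Lemma~\ref{lem:code} is doubly exponential in $k$, so our proof needs $N$ to be at least that large. It remains open whether $\xc(P^k)=O(\sqrt k\,\xc(P))$ can hold when $k$ grows like a fixed positive power of $\xc(P)$.
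\end{remark}

\end{document}
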